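\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\wre}{\mathbin{\mathrm{wr}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title{Subgroup Distortion in Wreath Products of Abelian Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A$ be a finitely generated abelian group. We show that every finitely generated subgroup of $A\wre\z^d$, and hence of a free metabelian group, has polynomially bounded distortion. Unlike the case $d=1$, settled by Davis and Olshanskii, the distortion need not be equivalent to a polynomial. Every rational exponent $\alpha\ge2$ occurs in $\z\wre\z^2$, while transcendental exponents and the function $l^3\log l$ occur in $\z\wre\z^3$. For finite $A$, distortion in $A\wre\z^2$ is linear or quadratic. Among solvable or linear groups $B$, the polynomial bound holds in $\z\wre B$ only when $B$ is virtually abelian.
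\end{abstract}

\section{Introduction}

Let $H\le G$ be finitely generated groups with word lengths $|\cdot|_H$ and $|\cdot|_G$. Following Gromov \cite{gromov}, one compares these lengths by means of the distortion function
$$\Delta_H^G(l)=\max\{|g|_H: g\in H,\ |g|_G\le l\}.$$
We write $f\preceq g$ if $f(l)\le Cg(Cl)$ for some constant $C$ and all $l\ge1$, and $f\approx g$ if also $g\preceq f$. The $\approx$-class of $\Delta_H^G$ does not depend on the generators. We call $H$ undistorted if $\Delta_H^G\preceq l$, and we say that a function \emph{occurs} in $G$ if it is equivalent to some $\Delta_H^G$. Finite subgroups have bounded distortion functions and will be ignored.

Davis and Olshanskii \cite{DO} proved that if $A$ is finitely generated abelian, then every function occurring in the restricted wreath product $A\wre\z$ is equivalent to $l^m$ for an integer $m$. All $m\ge1$ arise if $A$ is infinite, and only $m=1$ if $A$ is finite. They also found subgroups of $\z_n\wre\z^d$ with distortion at least $l^d$, where $\z_n=\z/n\z$. Motivated by free metabelian groups, they asked what distortion is possible in $\z^k\wre\z^k$ for $k>1$. Their method rests on modules over principal ideal domains, which are not available in higher rank.

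Wang \cite{W2} related the distortion of those subgroups of $\z^k\wre\z^d$ which contain $\z^d$ to relative Dehn functions of metabelian groups. The general upper bounds obtained for these problems by Gr\"obner bases have the form $\exp(l^C)$; see \cite{W1,W3}. For non-abelian active groups, Riley \cite{riley} constructed exponentially distorted subgroups of $\z\wre F_2$ and $\z\wre(\z\wre\z)$. Our main result is the following.

\begin{theorem}\label{main}
Let $A$ be a nontrivial finitely generated abelian group, let $B$ contain $\z^d$, $d\ge1$, as a subgroup of finite index, and let $G=A\wre B$.
\begin{enumerate}
\item For every finitely generated $H\le G$ there is $m$ such that $\Delta_H^G(l)\preceq l^m$.
\item If $A$ is finite, one can take $m=d$, and this is best possible. If moreover $d=2$, the functions occurring in $G$ are exactly $l$ and $l^2$.
\item If $A$ is infinite and $d\ge2$, then $l^\alpha$ occurs in $G$ for every rational $\alpha\ge2$. If $A$ is infinite and $d\ge3$, then $l^3\log l$ occurs as well.
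\item The functions $l^{d/j}$, $j=1,\dots,d$, occur in $G$. If $d\ge3$ and $A$ maps onto $\z_p$ for a prime $p$, then $l^{\beta_p}$ occurs, where
$$\beta_p=1+\log_p\frac{p(p+1)}2$$
is a transcendental number.
\end{enumerate}
\end{theorem}

Together with \cite{DO}, this determines exactly when all the exponents are integers.

\begin{cor}
For $G$ as above, all functions occurring in $G$ are equivalent to polynomials if and only if $d=1$, or $d=2$ and $A$ is finite.
\end{cor}

The hypothesis on $B$ in Part (1) cannot be weakened, even to nilpotency.

\begin{theorem}\label{converse}
Let $A$ be an infinite finitely generated abelian group. Let $B$ be a finitely generated group which is elementary amenable or has a non-abelian free subgroup. If $B$ is not virtually abelian, then $A\wre B$ has a finitely generated subgroup with distortion $\succeq\exp(l^{1/16})$.
\end{theorem}

This covers all solvable $B$ and, by the Tits alternative, all linear $B$. We have not tried to optimize the constant $1/16$.

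\begin{cor}\label{freemet}
Every finitely generated subgroup of the free metabelian group $S_d$ of rank $d\ge2$ has polynomially bounded distortion. All the functions listed for $\z\wre\z^d$ in Parts (3) and (4) of Theorem \ref{main} occur in $S_d$.
\end{cor}

A finitely generated metabelian group has the form $S_d/N$, where $N$ is the normal closure of finitely many relators. The value of its \emph{relative Dehn function} at $l$ is the number of conjugates of relators and their inverses needed to express every element of $N$ of length at most $l$.

\begin{cor}\label{dehn}
The relative Dehn function of every finitely generated metabelian group is polynomially bounded.
\end{cor}

This was proved in \cite{W2} for extensions of abelian groups by virtually cyclic abelian groups. In general, even an exponential bound was posed as a problem in \cite{W3}.

The upper bound comes from a division theorem for modules over integer Laurent polynomials, Theorem \ref{division}. We prove it by showing that a certain module of sequences is flat. Section \ref{planar} treats finite $A$ with $d=2$, Section \ref{examples} contains the exact computations, and Section \ref{nonab} proves Theorem \ref{converse}. We do not settle the following.

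\begin{question}
What is the complete list of functions occurring in $\z\wre\z^d$ for $d\ge2$? Does Theorem \ref{converse} hold for every finitely generated $B$?
\end{question}

\section{Background and Preliminaries}

\subsection{Subgroup Distortion}

We use the following standard facts without comment. Retracts, subgroups of finite index, and subgroups of finitely generated abelian groups are undistorted. If $H\le K\le G$, then $\Delta_H^K\preceq\Delta_H^G$, with equivalence when $K$ is undistorted in $G$. If $[K:H]<\infty$, then $\Delta_H^G\approx\Delta_K^G$. A lower bound need only be checked on an increasing sequence of values of $l$ with bounded ratios of consecutive terms.

\begin{lemma}\label{preimage}
Let $\pi:\tilde G\to G$ be an epimorphism of finitely generated groups, let $H\le G$ be finitely generated, and put $\tilde H=\pi^{-1}(H)$. Suppose that $\ker\pi\le K\le\tilde H$, where $K$ is finitely generated and undistorted in $\tilde G$. Then $\tilde H$ is finitely generated and $\Delta_{\tilde H}^{\tilde G}\approx\Delta_H^G$.
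\end{lemma}

\begin{proof}
The group $\tilde H$ is generated by $K$ and lifts of the generators of $H$. An element of $H$ of $G$-length $l$ has a lift of $\tilde G$-length $O(l)$, and this lift lies in $\tilde H$. This gives $\succeq$. Conversely, let $g\in\tilde H$ with $|g|_{\tilde G}\le l$. Lifting a shortest word for $\pi(g)$ in $H$, we write $g=g'k$ with $|g'|_{\tilde H}=O(\Delta_H^G(l))$ and $k\in K$. The length of $k$ in $\tilde G$, and hence in $K$, is $O(l+\Delta_H^G(l))$.
\end{proof}

\subsection{Wreath Products}

Throughout, $A$ is finitely generated abelian. We write $G=A\wre B=W\rtimes B$, where $W=\z[B]\otimes A$ is the left $\z[B]$-module of finitely supported functions $B\to A$. For $u\in W$ we define three quantities:
\begin{itemize}
\item the \emph{norm} $\|u\|=\sum_{b\in B}|u(b)|_A$;
\item the \emph{radius} $\rad u=\max\{|b|_B:b\in\supp u\}$, with $\rad0=0$;
\item the least number $\tau(u)$ of edges in a subtree of the Cayley graph of $B$ containing $1$ and $\supp u$.
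\end{itemize}
For real Laurent polynomials, and tuples of them, the norm is likewise the sum of the absolute values of the coefficients.

By \cite[Section 3]{DO}, the length of $ub$ equals $\|u\|$ plus the length of a shortest path from $1$ to $b$ visiting $\supp u$. In particular,
\begin{equation}\label{length}
\|u\|+\tau(u)\le|u|_G\le\|u\|+2\tau(u).
\end{equation}
The same formula shows that $A_0\wre B$ is undistorted in $G$ for every $A_0\le A$. If $B_0$ has index $n$ in $B$, then $W\rtimes B_0\cong A^n\wre B_0$. If $B=B_0\times B_1$, then summation over cosets of $B_1$ retracts $G$ onto $A\wre B_0$.

We call a subgroup of $A\wre\z^d$ \emph{full} if it projects onto $\z^d$.

\begin{lemma}\label{reduce}
Let $B$ be virtually $\z^d$ and let $H\le A\wre B$ be finitely generated. Then the distortion of $H$ is equivalent to that of a full subgroup of $A^n\wre\z^e$, for some $n$ and some $e\le d$.
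\end{lemma}

\begin{proof}
Passing to subgroups of finite index, we may assume that $B=\z^d$. Let $B_0$ be the image of $H$, and choose $B_1$ so that $B_0\times B_1$ has finite index in $B$. The $W$-components of the generators of $H$ are supported in finitely many cosets of $B_0$. After replacing $B_1$ by a subgroup of finite index, these lie in distinct cosets of $B_0\times B_1$. Choose a transversal $T$ of $B_0\times B_1$ which meets each of them. It identifies $W\rtimes(B_0\times B_1)$ with $A^T\wre(B_0\times B_1)$, and $H$ is a full subgroup of the retract $A^T\wre B_0$.
\end{proof}

From now on $\K$ denotes $\z$ or $\z_p$ with $p$ prime.

\begin{lemma}\label{transfer}
Let $\z^e\le H\le\K^k\wre\z^e$, where $1\le e\le d$. If $A$ maps onto $\K$ and $B$ is virtually $\z^d$, then the distortion function of $H$ occurs in $A\wre B$.
\end{lemma}

\begin{proof}
Let $A_0$ be the kernel of $A^k\to\K^k$. By Lemma \ref{preimage} with $K=A_0\wre\z^e$, the preimage of $H$ in $A^k\wre\z^e$ has the same distortion as $H$. The group $A^k\wre\z^e$ is a retract of a subgroup $A^n\wre\z^d$, $n\ge k$, of finite index in $A\wre B$.
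\end{proof}

\subsection{Connections with Free Metabelian Groups}

The Magnus embedding \cite{magnus} places $S_d$ in $\z^d\wre\z^d$ as a full subgroup whose intersection with $W$ is $S_d'$. Examples can also be carried in the other direction.

\begin{lemma}\label{tofree}
Let $\z^e\le H\le\K^k\wre\z^e$, where $2\le e\le d$. Then the distortion function of $H$ occurs in $S_d$.
\end{lemma}

\begin{proof}
As in the previous proof, we may assume that $\K=\z$. Using retractions, we may also assume that $e=d$ and $k=(n-1)(d-1)$ for some $n$.

Let $F$ be free on $x_1,\dots,x_d$, and let $F_0$ consist of the words whose exponent sum in $x_1$ is divisible by $n$. By Schreier's method, $F_0$ is free on $b_1=x_1^n$, $b_2=x_2,\dots,b_d=x_d$ and the $k$ elements $c_{ij}=x_1^jx_ix_1^{-j}x_i^{-1}$, where $i\ge2$ and $0<j<n$. Send the $b_i$ to a basis of the active group of $\z^k\wre\z^d$ and the $c_{ij}$ to a basis of the passive group. Then $F'$ maps into $W$, so we obtain an epimorphism $\pi$ from $\tilde G=F_0/F''$ onto $\z^k\wre\z^d$.

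The endomorphism of $F_0$ fixing the $b_i$ and killing the $c_{ij}$ preserves $F'$, and hence $F''$. So $K=\langle b_1,\dots,b_d\rangle$ is a retract of $\tilde G$. We have $\tilde G=VK$, where $V\le F'/F''$ is the $\z[\z^d]$-module generated by the $c_{ij}$. The map $\pi$ takes these generators to a free basis, so it is injective on $V$. Since $\pi(V)\cap\pi(K)=1$, we get $\ker\pi\le K\le\pi^{-1}(H)$. Now Lemma \ref{preimage} applies, and $\tilde G$ has finite index in $S_d$.
\end{proof}

\section{Estimating Word Length}\label{est}

Let $R=\z[\z^d]=\z[x_1^{\pm1},\dots,x_d^{\pm1}]$ and $G=A\wre\z^d$, where $d\ge1$. Implied constants may depend on the fixed groups and homomorphisms under discussion. We start with a standard degree bound.

\begin{lemma}\label{radius}
Let $P:R^s\to W$ be a module homomorphism with image $M$. Every $u\in M$ can be written as $Pf$ with $\rad f\le\rad u+O(1)$.
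\end{lemma}

\begin{proof}
Let $R_n$ and $W_n$ consist of the elements of radius at most $n$. The ring $\bigoplus_{n\ge0}R_nt^n$ is generated by $t$ and the $tx_i^{\pm1}$, so it is Noetherian. The module $\bigoplus W_nt^n$ is generated by $W_0=A$. Hence its submodule $\bigoplus(M\cap W_n)t^n$ has finitely many homogeneous generators $u_it^{n_i}$. Thus $u=\sum r_iu_i$ with $\rad r_i\le\rad u$. Fix $f_i$ with $Pf_i=u_i$, and take $f=\sum r_if_i$.
\end{proof}

Let $H\le G$ be full. Then $M=H\cap W$ is a submodule of $W$, so it has finitely many generators $w_1,\dots,w_s$. They define a map $P:R^s\to W$ with image $M$. Choose $\xi_i\in H$ projecting to $x_i$. We measure lengths in $H$ with respect to the $\xi_i$ and $w_j$.

\begin{lemma}\label{inH}
We have $|Pf|_H\le\|f\|+2\tau(f)$ for all $f\in R^s$, and
$$\Delta_H^G(l)\approx l+\max\{|u|_H:u\in M,\ |u|_G\le l\}.$$
\end{lemma}

\begin{proof}
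Walk around a tree realizing $\tau(f)$, reading the letters $\xi_i^{\pm1}$. The resulting word is freely trivial. At the first visit to each vertex, insert the product of the $w_j$ prescribed by the value of $f$ there. The new word represents $Pf$. For the second assertion, any $g\in H$ is moved into $M$ by a word of length at most $|g|_G$ in the $\xi_i$.
\end{proof}

Our examples in Section \ref{examples} have the following form. For an injective module homomorphism $P:\K[\z^d]^s\to\K[\z^d]^k$, let $H_P$ be the subgroup of $G=\K^k\wre\z^d$ generated by $\z^d$ and the image of $P$.

\begin{lemma}\label{HP}
If $|Pf|_G\le l$, then $\rad f=O(l)$. Moreover,
$$\Delta_{H_P}^G(l)\approx l+\max\{\|f\|:|Pf|_G\le l\}.$$
\end{lemma}

\begin{proof}
The first claim follows from Lemma \ref{radius} and injectivity. The map $P$ induces an isomorphism $\K^s\wre\z^d\to H_P$, so $|Pf|_{H_P}$ is comparable to $\|f\|+\tau(f)$.

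Let $\rho$ bound the radii of the entries of $P$. Join two points of $\supp f$ if their distance is at most $2\rho$. The restrictions of $f$ to the resulting components have nonzero images with disjoint supports. So each component comes within $\rho$ of $\supp Pf$, and $\tau(f)\le\tau(Pf)+2\rho\|f\|$. Now apply \eqref{length} and Lemma \ref{inH}.
\end{proof}

\section{Upper Bounds on Division of Polynomials}

We now bound the norm of a solution of $Pf=u$ along with its radius. Put $\Lambda_j=\mathbb R[x_1^{\pm1},\dots,x_j^{\pm1}]$ and $\Lambda=\Lambda_d$. Long division may produce exponentially large coefficients, and the first lemma provides a substitute.

\begin{lemma}\label{left}
Let $g\in\Lambda_j[y]$ be monic of degree $D\ge1$. Let $T_n$ be the $(n+D)\times n$ matrix over $\Lambda_j$ of multiplication by $g$ on polynomials of degree less than $n$. Then $T_n$ has a left inverse $V_n$ over $\Lambda_j$ whose entries have radii and norms bounded by a polynomial in $n$.
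\end{lemma}

\begin{proof}
Put $N=n+D$ and $T=T_n$. Taking the quotient in long division by $g$ gives a left inverse $V'$ whose entries have radius $O(N)$ and norm $e^{O(N)}$.

Let $v\in\mathbb C[y]$ have degree less than $N$, and let $\|v\|_2$ be the Euclidean norm of its coefficients. For $|\lambda|\le1$ we have
$$v-\lambda^Ny^{-N}v=\Big(\sum_{i=0}^{N-1}\lambda^iy^{-i-1}\Big)(y-\lambda)v.$$
The two terms on the left have disjoint supports, so $\|v\|_2\le N\|(y-\lambda)v\|_2$. For $|\lambda|>1$ the multiplier $-\sum_{i=0}^{N-1}\lambda^{-i-1}y^i$ gives the same inequality. Now let $\zeta$ be a point of the unit torus in $\mathbb C^j$. Splitting $g(\zeta,y)$ into linear factors, we obtain
$$N^{-D}\|v\|_2\le\|T(\zeta)v\|_2\le\|g\|\,\|v\|_2\qquad(v\in\mathbb C^n).$$

Let $T^*$ be the transpose of $T$ with every $x_i$ inverted, so that $T^*(\zeta)$ is the adjoint of $T(\zeta)$. Put $\varepsilon=\|g\|^{-2}$, $U=I-\varepsilon T^*T$ and $J=N^{2D+2}$. The Hermitian matrix $U(\zeta)$ has its spectrum in $[0,1-\varepsilon N^{-2D}]$, so $U(\zeta)^J$ has operator norm at most $e^{-\varepsilon N^2}$. Define
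$$V_n=\varepsilon\sum_{i=0}^{J-1}U^iT^*+U^JV'.$$
Then $V_nT=\sum_{i<J}U^i(I-U)+U^J=I$. The entries of $V_n$ have radius $O(J)$. On the torus they are bounded by $O(J)+e^{-\varepsilon N^2+O(N)}=O(J)$. Each coefficient of a Laurent polynomial is bounded by its maximum modulus on the torus, so the entries have norm $O(J^{j+1})$.
\end{proof}

Let $\mathcal R$ be the $\Lambda$-module of all sequences $(f_l)_{l\ge1}$ in $\Lambda$ such that $\rad f_l$ is bounded by some polynomial in $l$. Let $\mathcal S\subset\mathcal R$ consist of the sequences for which $\|f_l\|$ is also polynomially bounded, and put $E=\mathcal R/\mathcal S$.

The last step of the next proof is the known argument that balanced big Cohen--Macaulay modules over regular rings are flat; compare \cite{HH}.

\begin{lemma}\label{flat}
The module $E$ is flat over $\Lambda$, and hence over $R$.
\end{lemma}

\begin{proof}
Let $\mathfrak p$ be a prime ideal of $\Lambda$. We first find an ideal $\mathfrak a\subset\mathfrak p$ such that $\Lambda/\mathfrak p$ embeds in $\Lambda/\mathfrak a$ and $\Tor_i^\Lambda(\Lambda/\mathfrak a,E)=0$ for all $i\ge1$.

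A change of basis in $\z^d$ does not affect $\mathcal R$ or $\mathcal S$. If $0\ne g\in\mathfrak p$, choose a basis whose last coordinate is injective on $\supp g$. Multiplying $g$ by a unit gives a monic polynomial $g_d\in\Lambda_{d-1}[x_d]$ of positive degree whose constant term is a unit. Repeat this with $\mathfrak p\cap\Lambda_{d-1}$, and so on. We arrive at an $r\le d$ with $\mathfrak p\cap\Lambda_r=0$ and at monic polynomials
$$g_j\in\mathfrak p\cap\Lambda_{j-1}[x_j],\qquad r<j\le d,$$
with unit constant terms. Let $\mathfrak a=(g_{r+1},\dots,g_d)$. The ring $\Lambda/\mathfrak a$ is a finite $\Lambda_r$-module and $\mathfrak p$ lies over $0$. By incomparability, $\mathfrak p$ is minimal over $\mathfrak a$. It is therefore an associated prime, which means that $\Lambda/\mathfrak p$ embeds in $\Lambda/\mathfrak a$.

Being monic in a new variable, $g_j$ acts injectively on $\Lambda/(g_{r+1},\dots,g_{j-1})$. We claim that it also acts injectively on $E/(g_{r+1},\dots,g_{j-1})E$. Suppose that
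$$g_jf=\sum_{r<i<j}g_if^{(i)}+v,\qquad f,f^{(i)}\in\mathcal R,\quad v\in\mathcal S.$$
Multiply the $l$th terms by a common power of $x_j$, so that they all become polynomials in $x_j$ of degree less than some polynomially bounded $n_l$. Apply the matrix $V_{n_l}$ given by Lemma \ref{left} for $g_j$ to their columns of coefficients with respect to $x_j$. This operation commutes with $g_i$ for $i<j$, because $g_i$ does not involve $x_j$. It also preserves polynomial bounds on radii and on norms. After undoing the shifts we obtain $f\in\sum_{r<i<j}g_i\mathcal R+\mathcal S$, as claimed. The long exact sequences for multiplication by $g_{r+1},\dots,g_d$ now give $\Tor_i(\Lambda/\mathfrak a,E)=0$ for $i\ge1$.

Finally, we show by descending induction on $i\ge1$ that $\Tor_i(-,E)$ vanishes on finitely generated modules. For $i>d$ this is Hilbert's syzygy theorem. If it holds for $i+1$, then $\Tor_i(-,E)$ preserves injections of such modules. Hence $\Tor_i(\Lambda/\mathfrak p,E)\subset\Tor_i(\Lambda/\mathfrak a,E)=0$ for every prime $\mathfrak p$. Every finitely generated module has a finite filtration with factors of the form $\Lambda/\mathfrak p$, and the induction is complete. So $E$ is flat over $\Lambda$, and $\Lambda=\mathbb R\otimes R$ is flat over $R$.
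\end{proof}

\begin{theorem}\label{division}
For every module homomorphism $P:R^s\to W$ there is $m$ with the following property. If $l\ge2$ and $u\in P(R^s)$ has norm and radius at most $l$, then $u=Pf$ for some $f\in R^s$ of norm and radius at most $l^m$.
\end{theorem}

\begin{proof}
Write $A$ as a quotient of $\z^k$. Lift $P$ to $R^k$ and adjoin the defining relations of $A$ as extra columns. Since $u$ has a lift with the same norm and radius, this reduces us to the case $W=R^k$.

For each $l$ there are finitely many admissible $u$. Let $u_l$ be one for which $\min\{\|f\|+\rad f:Pf=u_l\}$ is largest. Then $\mathbf u=(u_l)\in\mathcal S^k$, and it suffices to find a preimage of $\mathbf u$ in $\mathcal S^s$ with integer coefficients.

Lemma \ref{radius} gives $\mathbf f\in\mathcal R^s$ with integer coefficients and $P\mathbf f=\mathbf u$. Choose $Q:R^t\to R^s$ with image $\ker P$. By Lemma \ref{flat}, the sequence $E^t\xrightarrow{Q}E^s\xrightarrow{P}E^k$ is exact. The class of $\mathbf f$ is killed by $P$, so $\mathbf f-Q\mathbf g\in\mathcal S^s$ for some $\mathbf g\in\mathcal R^t$. Round every coefficient of $\mathbf g$ to a nearest integer, obtaining $\mathbf g'$. The supports have polynomially bounded size, so $\mathbf g-\mathbf g'\in\mathcal S^t$. Thus $\mathbf f-Q\mathbf g'$ lies in $\mathcal S^s$, has integer coefficients, and is mapped to $\mathbf u$ by $P$.
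\end{proof}

\section{Distortion in $A\wre\z^2$ for Finite $A$}\label{planar}

In this section $A$ is finite of exponent $q$, and $H$ is a full subgroup of $G=A\wre\z^2$. We keep the notation $M$, $P$, $\xi_i$ of Section \ref{est}. Let $M'/M$ be the largest finite submodule of the Noetherian module $W/M$. Then $H$ has finite index in $HM'$, so we may assume that $W/M$ has no nonzero finite submodule.

\begin{lemma}\label{psi}
There are a module homomorphism $\psi:M\to(R/qR)^n$ and a constant $C$ such that every $u\in M$ equals $Pf$ for some $f$ with coefficients bounded by $C$ and support within distance $C$ of $\supp\psi(u)$.
\end{lemma}

\begin{proof}
Every maximal ideal of $R$ has finite index, and the localization at it is regular of dimension $3$. By our assumption, no maximal ideal is associated to $W/M$. The Auslander--Buchsbaum formula therefore shows that $W/M$ has projective dimension at most $2$. Since $W$ has projective dimension at most $1$, so does $M$. Hence $\ker P$ is projective, and there are homomorphisms $\iota:\ker P\to R^n$ and $\pi:R^n\to\ker P$ with $\pi\iota=\mathrm{id}$.

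As $qR^s\subset\ker P$, we can set $\psi(Pf)=\iota(qf)\bmod q$. This is well defined, because $\iota(qf)=q\iota(f)$ for $f\in\ker P$. Given $u=Pf_0$, let $v\in R^n$ be the lift of $\psi(u)$ with coefficients in $[0,q)$. Then $v=\iota(qf_0)+qv'$ for some $v'$. The element $f=\pi(v)/q=f_0+\pi(v')$ is as required.
\end{proof}

The elements $\xi_1,\xi_2$ need not commute. Put $c=\xi_1\xi_2\xi_1^{-1}\xi_2^{-1}\in M$. We use the familiar description of metabelian words by cycles in the square grid; compare \cite{DLS}. The group of $1$-cycles is a free $R$-module generated by the boundary of a unit square. A closed path at the origin, read as a word in $\xi_1,\xi_2$, therefore represents $jc$, where $j\in R$ records its winding numbers about the unit squares. The coefficients of the corresponding cycle $\partial j$ are the differences of adjacent values of $j$.

Conversely, suppose that $\partial j$ is carried by a connected subgraph with $t$ edges containing the origin. Adding each of these edges in both directions gives an Eulerian directed graph. Hence
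\begin{equation}\label{euler}
|jc|_H\le\|\partial j\|+2t.
\end{equation}

Let $v_0\in\z_q^n$ be the sum of the values of $\psi(c)$, and let $\rho=\rad\psi(c)$. If $j$ is constant on the $\rho$-ball about $z\in\z^2$, then $\psi(jc)(z)=j(z)v_0$. Call $z$ \emph{regular} for $u\in M$ if $\psi(u)$ has the same value at $z$ and its four neighbors, and this value lies in $\langle v_0\rangle$. The elements for which a given $z$ is regular form a subgroup $M_z$ of finite index in $M$.

A word of length $t$ in the generators of $H$ representing $u$ gives $u=Pf+jc$, where $f$ and $\partial j$ are carried by one closed path of length at most $t$. All points outside a bounded neighborhood of this path are regular. Therefore
\begin{equation}\label{irregular}
\#\{z:z\text{ is not regular for }u\}=O(|u|_H).
\end{equation}

\begin{prop}\label{dichotomy}
Either $H$ is undistorted or $\Delta_H^G(l)\succeq l^2$.
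\end{prop}

\begin{proof}
Suppose first that there is an $r$ such that, for every $u\in M$, all points at distance more than $r$ from $\supp u$ are regular. Given $u$, let $j(z)$ at such a point be the least non-negative integer with $\psi(u)(z)=j(z)v_0$, and let $j(z)=0$ elsewhere. Then $j\in R$ has values in $[0,q)$, and it is locally constant outside the $r$-neighborhood of $\supp u$. So $\partial j$ and $\psi(u-jc)$ are supported in a bounded neighborhood of $\supp u$. A bounded neighborhood of a tree realizing $\tau(u)$ is connected and has size $O(|u|_G)$ for $u\ne0$. Thus $|jc|_H=O(|u|_G)$ by \eqref{euler}, and $|u-jc|_H=O(|u|_G)$ by Lemmas \ref{psi} and \ref{inH}. Hence $H$ is undistorted.

Now suppose that no such $r$ exists. Let $\Omega=[-l,l]^2\cap\z^2$, and let $M^0$ be the group of elements of $M$ vanishing on $\Omega$. By translation invariance, $M^0\cap M_z$ is a proper subgroup of $M^0$ for every $z\in\Omega$, so it has index at least $2$. Averaging over the finite group $M^0/\bigcap_{z\in\Omega}(M^0\cap M_z)$, we find $u=Pf\in M^0$ for which at least half of the points of $\Omega$ are not regular.

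Let $u'=P(f|_\Omega)$. The maps $P$ and $\psi P$ are given by fixed matrices. So, away from a bounded neighborhood of the boundary of $\Omega$, the element $u'$ vanishes, and $\psi(u')$ agrees with $\psi(u)$ inside $\Omega$. Since $A$ is finite, $|u'|_G=O(l)$. At least $2l^2-O(l)$ points are not regular for $u'$, and \eqref{irregular} completes the proof.
\end{proof}

\section{Distortion Which Is Not Polynomial}\label{examples}

We compute the distortion of four families of subgroups $H_P$, each time by Lemma \ref{HP}. We write $x,y,z$ for $x_1,x_2,x_3$, and put
$$X=1-x,\quad Y=1-y,\quad Z=1-z,\quad \sigma_n(x)=1+x+\dots+x^{n-1}.$$
For a real Laurent polynomial $v$, summation along lines gives
\begin{equation}\label{poincare}
\|v\|\le(2\rad v+1)\,\|(1-x_i)v\|.
\end{equation}

\subsection{Rational Exponents}

We need a discrete form of the Landau--Kolmogorov inequality.

\begin{lemma}\label{LK}
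For integers $0\le a\le q$ there is $C$ such that for all $f\in\Lambda$ and all integers $n\ge1$,
$$\|X^af\|\le C\big(n^{-a}\|f\|+n^{q-a}\|X^qf\|\big).$$
\end{lemma}

\begin{proof}
Let $\mu=\sigma_n(x)/n$. Then $\|\mu\|=1$, $\|X\mu\|=2/n$, and $1-\mu=X\nu$ with $\|\nu\|\le n$. Fix polynomials $p_1,p_2$ with $p_1(t)t^a+p_2(t)(1-t)^{q-a}=1$. Then
$$X^af=p_1(\mu)(X\mu)^af+p_2(\mu)\nu^{q-a}X^qf,$$
and the norm is submultiplicative.
\end{proof}

\begin{prop}\label{rational}
Let $N,q\ge1$ and $0\le a\le q$ be integers, and let
$$P(f,g)=(Yf,\ X^qf,\ Y^Ng-X^af).$$
Then $H_P\le\z^3\wre\z^2$ has distortion $l^{N+2-a/q}$.
\end{prop}

\begin{proof}
Let $|P(f,g)|_G\le l$. Then $f$ and $g$ have radius $O(l)$, and $\|f\|=O(l^2)$ by \eqref{poincare}. Lemma \ref{LK} with $n=\lceil l^{1/q}\rceil$ gives $\|X^af\|=O(l^{2-a/q})$. The same bound then holds for $\|Y^Ng\|$, so $\|g\|=O(l^{N+2-a/q})$ by \eqref{poincare}. As $N+2-a/q\ge2$, this proves the upper bound.

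For the lower bound, let $l=n^q$ and
$$f=\sigma_n(x)^q\,(1-y^l)^N\sigma_l(y),\qquad g=X^a\sigma_n(x)^q\,\sigma_l(y)^{N+1}.$$
Then
$$P(f,g)=\big(\sigma_n(x)^q(1-y^l)^{N+1},\ (1-x^n)^q(1-y^l)^N\sigma_l(y),\ 0\big).$$
This element has norm and radius $O(l)$, and its support lies on a bounded number of horizontal and vertical lines. So its length in $G$ is $O(l)$. Applying \eqref{poincare} $a$ times gives $\|X^a\sigma_n(x)^q\|\ge cn^{q-a}$ with a constant $c>0$. Hence $\|g\|\ge cl^{N+2-a/q}$.
\end{proof}

The lower bound in the case $j=1$ of the next proposition is essentially the example of \cite[Section 4]{DO}. Over $\z_p$, the norm is comparable to the size of the support.

\begin{prop}\label{LW}
Let $1\le j\le d$. For each $j$-element set $J\subset\{1,\dots,d\}$ put $h_J=\prod_{i\notin J}(1-x_i)$, and let $Pf=(h_Jf)_J$ over $\z_p$. Then $H_P$ has distortion $l^{d/j}$.
\end{prop}

\begin{proof}
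Let $|Pf|_G\le l=t^j$. The polynomial $h_J$ is nonzero and does not involve the variables indexed by $J$. So $\supp f$ and $\supp h_Jf$ have the same projection to $\z^J$, and it has at most $t^j$ points. The Loomis--Whitney inequality \cite{LW} says that for finite $S\subset\z^{i+1}$, the number $|S|^i$ is at most the product of the sizes of the $i+1$ coordinate projections of $S$ to $\z^i$. By induction on $i\ge j$, every $i$-dimensional coordinate projection of $\supp f$ has at most $t^i$ points. Thus $|\supp f|\le l^{d/j}$.

Conversely, $f=\prod_i\sigma_n(x_i)$ has $n^d$ terms. Each $h_Jf$ is supported on $j$-dimensional faces of the cube $[0,n]^d$, so $|Pf|_G=O(n^j)$.
\end{proof}

\subsection{Transcendental Exponents}

Here we use the self-similarity of Pascal's triangle modulo $p$.

\begin{prop}\label{pascal}
Let $h=1+x+y$ and $Pf=hf$ over $\z_p$. Then $H_P\le\z_p\wre\z^3$ has distortion $l^{\beta_p}$, and $\beta_p$ is transcendental.
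\end{prop}

\begin{proof}
The polynomial $h^{p-1}$ has $p(p+1)/2$ nonzero terms and degree less than $p$ in each variable. So for $q=p^k$, the product
$$h^{q-1}=\prod_{i=0}^{k-1}h(x^{p^i},y^{p^i})^{p-1}$$
has exactly $(p(p+1)/2)^k=q^{\beta_p-1}$ terms.

Let $|hf|_G\le l$, and let $q=O(l)$ be the least power of $p$ exceeding $2\rad f$. In the identity $h^{q-1}\cdot hf=f+x^qf+y^qf$, the three summands have disjoint supports. Hence $|\supp f|\le q^{\beta_p-1}l=O(l^{\beta_p})$. Conversely, $f=h^{q-1}\sigma_q(z)$ has $q^{\beta_p}$ terms, while $hf=(1+x^q+y^q)\sigma_q(z)$ has length $O(q)$.

The integer $p(p+1)/2$ lies strictly between $p$ and $p^2$, so $\beta_p$ is irrational. By the Gelfond--Schneider theorem, an irrational quotient of logarithms of algebraic numbers is transcendental.
\end{proof}

\subsection{A Logarithmic Factor}

\begin{prop}\label{log}
Let $D=x+x^{-1}+y+y^{-1}-4$ and $P(f,g)=(Df,\ Z^2g-X^2f)$. Then $H_P\le\z^2\wre\z^3$ has distortion $l^3\log l$.
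\end{prop}

\begin{proof}
Let $|v|$ denote the Euclidean norm of $v\in\mathbb R^2$. There is a function $\gamma$ on $\z^2$, the normalized potential kernel, such that $D\gamma$ is the unit mass at $0$ and
$$\gamma(v)=\frac1{2\pi}\log|v|+\mathrm{const}+O(|v|^{-2});$$
see \cite[Theorem 4.4.4]{LL}. Hence $(X^2\gamma)(v)=O((1+|v|)^{-2})$.

Let $|P(f,g)|_G\le l$. In each horizontal plane, $X^2f$ is the convolution of $X^2\gamma$ with $Df$. Both $X^2f$ and $Df$ have radius $O(l)$, so only the values of $X^2\gamma$ in a ball of radius $O(l)$ are needed to compute $X^2f$ on its support. This gives $\|X^2f\|=O(l\log l)$, and then $\|f\|+\|g\|=O(l^3\log l)$ by \eqref{poincare}.

For the lower bound, fix a smooth function $\chi$ on $\mathbb R^2$ which equals $1$ for $|v|\le1$ and $0$ for $|v|\ge2$. For large $n$, put $\phi(v)=\chi(v/n)\log(|v|/n)$ if $v\ne0$, and $\phi(0)=-\log n$. The third derivatives of $\phi$ are $O(|v|^{-3})$, uniformly in $n$. Its Laplacian is zero for $0<|v|<n$ and is $O(n^{-2})$ for $|v|\ge n$. Restrict $\phi$ to $\z^2$. Taylor's formula gives $\|D\phi\|=O(1)$ and
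$$(X^2\phi)(v)=\frac{v_2^2-v_1^2}{|v|^4}+O(|v|^{-3})\qquad(3\le|v|\le n-2).$$
So $\|X^2\phi\|\ge c\log n$ with a constant $c>0$.

Put $l=n^2$, and let $f_0\in\z[x^{\pm1},y^{\pm1}]$ be obtained by rounding $l\phi$. The rounding error has norm $O(l)$. Hence $\|Df_0\|=O(l)$ and $\|X^2f_0\|\ge cl\log n-O(l)$. Take
$$f=(1-z^l)^2f_0,\qquad g=\sigma_l(z)^2X^2f_0.$$
Then $P(f,g)=((1-z^l)^2Df_0,0)$ is supported on three discs of area $O(l)$ at heights $0,l,2l$, so it has length $O(l)$. Since $\|g\|=l^2\|X^2f_0\|$, the lower bound follows.
\end{proof}

\section{Non-Abelian Active Groups}\label{nonab}

The first lemma adapts Riley's construction and height function argument \cite[Section 3]{riley}.

\begin{lemma}\label{height}
Let $K$ be finitely generated, and let $\theta:K\to\z$ be an epimorphism whose kernel is not finitely generated. Then $\z\wre K$ has a finitely generated subgroup with distortion $\succeq2^l$.
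\end{lemma}

\begin{proof}
Choose generators $t,s_1,\dots,s_r$ with $\theta(t)=1$ and $\theta(s_i)=0$. The kernel is generated by the elements $t^js_it^{-j}$. Let $K_+$ and $K_-$ be generated by those with $j\ge1$ and $j\le-1$, respectively. If every $s_i$ lay in $K_+\cap K_-$, then finitely many consecutive values of $j$ would suffice to generate the kernel. So, after inverting $t$ and negating $\theta$ if necessary, some $s=s_i$ is not in $K_+$.

Let $M$ be the left ideal of $\z[K]$ generated by $t-2$ and all the $s_i-1$, and let $H=M\rtimes K$. Let $U=\{gt^j:g\in K_+,\ j\ge1\}$. Define an additive map $\lambda:\z[K]\to\z$ by $\lambda(g)=2^{\theta(g)}$ for $g\in U$ and $\lambda(g)=0$ for $g\in K\setminus U$. Since $Us_i=U$, we have $\lambda(g(s_i-1))=0$ for all $g\in K$. Also $\lambda(g(t-2))=0$ unless $\theta(g)=0$, in which case it is $0$ or $2$. Hence $|\lambda(u)|\le2|u|_H$ for $u\in M$. The element
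$$u=(1-s)t^l=2^l(1-s)+(1-s)(t^l-2^l)$$
lies in $M$ and has length $O(l)$ in $\z\wre K$, while $\lambda(u)=2^l$.
\end{proof}

Lemma \ref{height} never applies to a nilpotent group. There we obtain distortion by rounding an approximate solution of $fh=0$.

\begin{prop}\label{heis}
Let $K=\langle x,y,z\mid yxy^{-1}=zx,\ z\text{ central}\rangle$ be the Heisenberg group, and let $h=y+x+x^{-1}-1$. The subgroup $H=\z[K]h\rtimes K$ of $G=\z\wre K$ has distortion $\succeq\exp(l^{1/16})$.
\end{prop}

\begin{proof}
Put $p_j=1-z^jx-z^{-j}x^{-1}$. For $f=\sum_jf_j(x,z)y^j$ we have
\begin{equation}\label{recur}
fh=\sum_j(f_{j-1}-f_jp_j)\,y^j.
\end{equation}
The highest power of $y$ shows that $f\mapsto fh$ is injective. So $H\cong G$ and $|fh|_H\ge\|f\|$.

Regard $x=ie^{is}$ and $z=e^{it}$ as coordinates on a torus, so that $p_j=1+2\sin(s+jt)$. Let $\chi(u)=e^{-1/u-1/(1-u)}$ on $(0,1)$, and let $\chi=0$ elsewhere. This standard bump function satisfies $|\chi^{(k)}|\le C^{k+1}k!^2$ for all $k$. For large $n$, put $\phi_0=\chi(10ns+1)\chi(10nt-1)$. On the support of $\phi_0$,
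$$p_j\ge1+\frac{j-1}{10n}\quad(1\le j\le n),\qquad 0<p_j\le1-\frac{|j|}{10n}\quad(-n\le j\le0).$$
For $1\le j\le n$ define
$$\phi_j=\frac{\phi_0}{p_1\cdots p_j},\qquad \phi_{-j}=\phi_0\,p_0p_{-1}\cdots p_{-j+1},$$
and let $\phi_j=0$ for $|j|>n$. Then $\phi_{j-1}-\phi_jp_j$ vanishes unless $j=n+1$ or $j=-n$, and in these two cases it is $O(e^{-n/40})$.

Let $\Phi(x^az^by^j)$ be the real part of the coefficient of $x^az^b$ in the Fourier series of $\phi_j$. By \eqref{recur}, all values of the function $\Phi h$ on $K$ are $O(e^{-n/40})$. The value $\Phi(1)$ is the mean of $\phi_0$, which is $cn^{-2}$ with a constant $c>0$.

Next we estimate the decay of $\Phi$. For $|j|\le n$, the quotient $\phi_j/\phi_0$ is a product of at most $n$ analytic factors. Each has modulus at most $1+O(1/n)$ at complex points $(s,t)$ within $n^{-2}$ of $\supp\phi_0$. By Cauchy's estimates, the $k$th derivative of this product in $s$ or in $t$ is at most $Ck!\,n^{2k}$ on $\supp\phi_0$. By Leibniz's rule, the $n$th derivative of $\phi_j$ in $s$ or in $t$ is at most $(C'n^4)^n$, with $C'$ independent of $n$ and $j$. Integrating by parts $n$ times, we get
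$$|\Phi(x^az^by^j)|\le(C'/n)^n\qquad\text{if }\max(|a|,|b|)>n^5.$$

Let $f$ be obtained by rounding the values of $e^{n/40}\Phi$ to nearest integers. For large $n$, its support consists of $O(n^{11})$ elements, each of length $O(n^5)$. The coefficients of $fh$ are bounded independently of $n$, so $|fh|_G=O(n^{16})$. On the other hand, $|fh|_H\ge|f(1)|\ge cn^{-2}e^{n/40}-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
Suppose that $A\wre B$ has no subgroup as in the theorem. It contains $\z\wre K$ for every $K\le B$. So by Lemma \ref{height}, $B$ has the following property, which passes to subgroups and quotients:
\begin{quote}
$(*)$ every homomorphism from a finitely generated subgroup to $\z$ has finitely generated kernel.
\end{quote}
In particular $B$ has no non-abelian free subgroup, so it is elementary amenable.

Consider the class of groups in which every finitely generated subgroup with $(*)$ is virtually polycyclic. It contains the finite and the abelian groups, and it is closed under subgroups and directed unions. To see that it is closed under extensions, let $K$ be finitely generated with $(*)$, and let $N$ and $K/N$ belong to the class. Then $K/N$ is virtually polycyclic, so a subnormal series with finite or infinite cyclic factors leads from $K$ to $N$. By $(*)$ its terms are finitely generated. Hence $N$, and with it $K$, is virtually polycyclic.

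By \cite{chou}, all elementary amenable groups are obtained from finite and abelian groups by extensions and directed unions. So $B$ is virtually polycyclic.

If $B$ is not virtually nilpotent, it has subgroups $N\lhd K$ with $K/N\cong\z$ such that $N$ is virtually nilpotent and $K$ is not. By Wolf's theorem \cite{wolf}, $N$ has polynomial growth and $K$ has exponential growth. The ball of radius $l$ in $K$ meets $O(l)$ cosets of $N$, so the ball of radius $2l$ contains exponentially many elements of $N$. Thus $\Delta_N^K\succeq2^l$, contrary to our assumption.

So $B$ has a torsion-free nilpotent subgroup of finite index. If this subgroup is not abelian, take a non-central element of its second center and an element not commuting with it. They generate a Heisenberg group, which Proposition \ref{heis} excludes. Hence $B$ is virtually abelian.
\end{proof}

\section{Completion of the Proof of Theorem \ref{main}}

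\begin{proof}[Proof of Theorem \ref{main}]
For Parts (1) and (2), Lemma \ref{reduce} allows us to assume that $H$ is full in $A^n\wre\z^e$ with $e\le d$. If $e=0$, then $H$ is undistorted. Otherwise let $u\in M$ with $|u|_G\le l$, so that $u$ has norm and radius at most $l$. Theorem \ref{division} gives $u=Pf$ with $\|f\|\le l^m$ and $\tau(f)\le\|f\|\rad f\le l^{2m}$. Part (1) follows by Lemma \ref{inH}.

If $A$ is finite, take $f$ of radius $O(l)$ from Lemma \ref{radius}, and reduce its coefficients modulo the exponent of $A$. Then $\|f\|+\tau(f)=O(l^e)$, so $\Delta_H^G\preceq l^e$. For $e=2$, Proposition \ref{dichotomy} leaves only $l$ and $l^2$. That $l$ and $l^d$ occur is contained in Part (4).

Every rational $\alpha\ge2$ has the form $N+2-a/q$ of Proposition \ref{rational}. So Part (3) follows from Propositions \ref{rational} and \ref{log}, and Part (4) from Propositions \ref{LW} and \ref{pascal}, in each case by Lemma \ref{transfer}.
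\end{proof}

\begin{proof}[Proof of Corollary \ref{freemet}]
The Magnus embedding gives $\Delta_H^{S_d}\preceq\Delta_H^{\z^d\wre\z^d}$, and Part (1) of Theorem \ref{main} applies. Lemma \ref{tofree} carries the examples of Section \ref{examples} into $S_d$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{dehn}]
Let $w\in N$ have length at most $l$. Its image in $S_d/S_d'=\z^d$ lies in the undistorted subgroup generated by the images of the relators. Multiplying $w$ by $O(l)$ relators and their inverses therefore gives $w'\in N\cap S_d'$ of length $O(l)$. Under the Magnus embedding, $N\cap S_d'$ is a submodule of $R^d$. Fix finitely many generators of it. By Theorem \ref{division}, $w'$ is a product of polynomially many conjugates of these generators and their inverses. Each generator is a fixed product of conjugates of relators and their inverses.
\end{proof}

\begin{thebibliography}{99}

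\bibitem{chou} C. Chou, Elementary amenable groups, \emph{Illinois J. Math.} 24 (1980), 396--407.

\bibitem{DO} T. C. Davis and A. Yu. Olshanskii, Subgroup distortion in wreath products of cyclic groups, \emph{J. Pure Appl. Algebra} 215 (2011), 2987--3004.

\bibitem{DLS} C. Droms, J. Lewin and H. Servatius, The length of elements in free solvable groups, \emph{Proc. Amer. Math. Soc.} 119 (1993), 27--33.

\bibitem{gromov} M. Gromov, \emph{Asymptotic invariants of infinite groups}, London Math. Soc. Lecture Note Ser. 182, Cambridge Univ. Press, 1993.

\bibitem{HH} M. Hochster and C. Huneke, Infinite integral extensions and big Cohen--Macaulay algebras, \emph{Ann. of Math.} 135 (1992), 53--89.

\bibitem{LL} G. F. Lawler and V. Limic, \emph{Random Walk: A Modern Introduction}, Cambridge Univ. Press, 2010.

\bibitem{LW} L. H. Loomis and H. Whitney, An inequality related to the isoperimetric inequality, \emph{Bull. Amer. Math. Soc.} 55 (1949), 961--962.

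\bibitem{magnus} W. Magnus, On a theorem of Marshall Hall, \emph{Ann. of Math.} 40 (1939), 764--768.

\bibitem{riley} T. R. Riley, Exponentially distorted subgroups in wreath products, arXiv:2211.02687.

\bibitem{W1} W. Wang, Dehn function of finitely presented metabelian groups, arXiv:2010.03637.

\bibitem{W2} W. Wang, Subgroup distortion and the relative Dehn functions of metabelian groups, arXiv:2104.11828.

\bibitem{W3} W. Wang, From ideal membership problem for polynomial rings to Dehn functions of metabelian groups, arXiv:2408.01518.

\bibitem{wolf} J. A. Wolf, Growth of finitely generated solvable groups and curvature of Riemannian manifolds, \emph{J. Differential Geom.} 2 (1968), 421--446.

\end{thebibliography}

\end{document}
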